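\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Sing}{\operatorname{Sing}}

\title{\textbf{Multiple points and bi-Lipschitz invariance of the multiplicity of hypersurfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the metric version of Zariski's multiplicity conjecture in arbitrary dimension. We prove that outer bi-Lipschitz homeomorphic hypersurface germs in $\C^N$ have the same multiplicity as soon as one of them has normal crossings of $N-2$ branches arbitrarily near the origin. Nothing is assumed about the tangent cones. As a consequence, the conjecture holds for images of finitely determined map germs $(\C^n,0)\to(\C^{n+1},0)$ when $n\le 7$, and for every $n$ when the corank is at least $\sqrt{2n}$ or the multiplicity exceeds an explicit bound.
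\end{abstract}

\section{Introduction}

Let $X$ be the image of a finitely determined map germ $f:(\C^n,0)\to(\C^{n+1},0)$. By the work of Gaffney \cite{gaffney}, the Whitney equisingularity of an unfolding of $f$ is governed by multiplicities and polar multiplicities of strata. Ruas and Silva \cite{RS} showed that topology does not control these numbers: already for $n=2$, the first polar multiplicity of $X$ and the multiplicity of its double curve can jump in a topologically trivial unfolding. One is thus led to ask how much geometry is needed to recover them.

The most basic of these numbers is the multiplicity $m_0(X)$ itself. Zariski \cite{zariski} asked whether it is an embedded topological invariant of hypersurfaces. This is true in families of isolated singularities \cite{BP}, but a counterexample for pairs of germs in $\C^4$ has been announced \cite{openai}. The metric version of the question is open.

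\begin{conjecture}[metric Zariski conjecture, see \cite{FS,sampaio2}]\label{conj}
If a bi-Lipschitz homeomorphism of $(\C^N,0)$ maps a reduced hypersurface germ $X$ onto another one $X'$, then $m_0(X)=m_0(X')$.
\end{conjecture}

A weaker hypothesis is that $X$ and $X'$ are \emph{outer bi-Lipschitz homeomorphic}. This means that there is a homeomorphism $(X,0)\to(X',0)$ which is bi-Lipschitz for the Euclidean distance; it need not extend to $\C^N$. Without the restriction to hypersurfaces, the multiplicity is not a bi-Lipschitz invariant \cite{BFSV}. The earlier results closest to ours are the following.

\begin{theorem}[\cite{BFS,FS,sampaio2}]\label{known}
\textup{(a)} Outer bi-Lipschitz homeomorphic surface germs have the same multiplicity.

\textup{(b)} Conjecture \ref{conj} holds if every irreducible component of the tangent cone of $X$ has a singular set of dimension at most $2$. In particular, it holds for $N\le4$.

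\textup{(c)} Conjecture \ref{conj} holds if every such component has a Milnor fibre with non-zero Euler characteristic.
\end{theorem}

These results are proved by replacing $X$ with its tangent cone, where the multiple points of $X$ may collapse. We use the multiple points instead, and obtain a result which is free of conditions on the dimension and on the tangent cone.

\begin{theorem}\label{main}
Let $X,X'\subset(\C^N,0)$, $N\ge3$, be outer bi-Lipschitz homeomorphic reduced hypersurface germs. Suppose that $X$ has normal crossings of $N-2$ branches at points arbitrarily close to $0$. Then $m_0(X)=m_0(X')$.
\end{theorem}

For $N=3$ the hypothesis always holds, and we recover Theorem \ref{known}(a) for surfaces in $\C^3$. In higher dimensions it is well suited to images of maps. We state the application for the \emph{ordinary} germs of Definition \ref{ordinary}. Every finitely determined germ is ordinary, and every finite germ can be made ordinary by a perturbation of arbitrarily high order.

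\begin{theorem}\label{maps}
Let $X$ be the image of an ordinary germ $f:(\C^n,0)\to(\C^{n+1},0)$ of corank $\kappa$, with $n\ge2$. Let $X'\subset(\C^{n+1},0)$ be a reduced hypersurface germ which is outer bi-Lipschitz homeomorphic to $X$. Then $m_0(X)=m_0(X')$ in each of the following cases:

\textup{(a)} $\kappa(\kappa+1)\ge 2n-2$, for instance if $df_0=0$.

\textup{(b)} $m_0(X)>(n-2)^{\kappa}$.

\textup{(c)} $n\le7$, and $X'$ is also the image of an ordinary germ.
\end{theorem}

We do not prove Conjecture \ref{conj} in general. Theorem \ref{main} says nothing about isolated singularities when $N\ge4$, and Remark \ref{left} describes the map germs that remain untreated.

The idea of the proof is the following. Where $k$ branches of $X=V(g)$ cross, the iterated residue of $dz_1\wedge\dots\wedge dz_N/g$ is a volume form on their intersection. We follow the size of this form under rescalings with moving centres. A Pl\"ucker formula then shows that if multiplicities are preserved in codimensions $k$ and $k+1$, in all limits, they are also preserved in codimension $k+2$.

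Some ingredients come from earlier work. Limits of rescaled bi-Lipschitz maps appear in \cite{sampaio1}, the counting of sheets in \cite{FS}, and the examination of a germ at all scales in \cite{NP}. The recovery of the degree of a curve from the torsion in the homology of its punctured cone is due to \cite{BFS}, and it is applied to singular strata in \cite{sampaio2}.

\section{Multiple point spaces}

In Sections 2, 3 and 5, $X=V(g)$ and $X'=V(g')$ are small representatives of reduced hypersurface germs at $0\in\C^N$, and $h:X\to X'$ is an outer bi-Lipschitz homeomorphism with $h(0)=0$. Objects attached to $X'$ carry a prime. We write $|D^jg(x)|$ for the norm of the $j$-th derivative of $g$ at $x$.

\begin{definition}
Let $k\ge1$. A point $x\in X$ is a \emph{$k$-crossing} if $g=y_1\cdots y_k$ near $x$, where the $y_i$ vanish at $x$ and have independent differentials. The closure of the set of $k$-crossings is denoted by $S_k=S_k(X)$. We also put $S_0=S_{-1}=X$. At a $k$-crossing we define
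\[
u(x)=\log|dy_1\wedge\dots\wedge dy_k|(x).
\]
\end{definition}

The $y_i$ are unique up to order and up to units with product $1$, so $u$ is well defined. The norm of the iterated residue mentioned above is $e^{-u}$.

Notice that $S_1=X$ and $S_{k+1}\subset S_k$. A point is a $k$-crossing exactly when $X$ has $k$ local branches there and the initial form of $g$ is a product of $k$ independent linear forms. Hence the $k$-crossings form a constructible open subset of $\{\ord g\ge k\}$. It follows that, for $k\geq 1$, the set $S_k$ is empty or analytic of pure dimension $N-k$, and its points which are not $k$-crossings form a nowhere dense analytic subset.

\begin{example}
For the cross-cap $g=z^2-x^2y$, the space $S_2$ is the $y$-axis. Its points other than the origin are $2$-crossings, with branches $z\pm x\sqrt y$, and $e^{u}=2|y|^{1/2}$.
\end{example}

\begin{theorem}[\cite{sampaio1}]\label{regular}
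A complex analytic germ which is outer bi-Lipschitz homeomorphic to a smooth germ is smooth.
\end{theorem}

Thus outer bi-Lipschitz homeomorphisms preserve regular parts. So they preserve irreducible components, both local and global. They also lift to the normalizations, which are locally the completions of the regular parts for the path metric.

\begin{lemma}\label{angles}
The map $h$ sends the $k$-crossings of $X$ onto those of $X'$. Uniformly on the set of $k$-crossings,
\[
u(x)-u'(h(x))=\log|D^kg(x)|-\log|D^kg'(h(x))|+O(1).
\]
\end{lemma}

\begin{proof}
By Theorem \ref{regular}, $X'$ has $k$ smooth branches at $h(x)$. Let $H_i$ and $H_i'$ be the tangent hyperplanes of corresponding branches. A limit of the maps $z\mapsto(h(x+rz)-h(x))/r$, as $r\to0$, is a bi-Lipschitz map $\bigcup H_i\to\bigcup H_i'$ with the same constant as $h$, and it sends $H_i$ onto $H_i'$. It therefore sends $E_j=H_1\cap\dots\cap H_j$ onto $E_j'$. In particular $\dim E_k'=N-k$, so $h(x)$ is a $k$-crossing.

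Let $\eta_i$ be a unit covector with kernel $H_i$. Then $e^{u(x)}$ is comparable to $|D^kg(x)|\,|\eta_1\wedge\dots\wedge\eta_k|$. For any points $p_j\in E_{j-1}\setminus H_j$,
\[
|\eta_1\wedge\dots\wedge\eta_k|=\prod_{j=2}^k\bigl\|\eta_j|_{E_{j-1}}\bigr\|=\prod_{j=2}^k\frac{\dist(p_j,H_j)}{\dist(p_j,E_j)}.
\]
The limit map changes the last product by a bounded factor.
\end{proof}

\section{Rescaling limits}

A \emph{rescaling} is a sequence of points $a_\nu\in X$ and numbers $r_\nu>0$, with $a_\nu\to0$ and $r_\nu\to0$. For analytic sets $A\subset X$ and $A'\subset X'$ we put
\[
A_\nu=(A-a_\nu)/r_\nu,\qquad A'_\nu=(A'-h(a_\nu))/r_\nu .
\]
We pass to subsequences whenever convenient.

Suppose that $A$ has pure dimension $d$. By Lelong's monotonicity formula there is an integer $\beta$ such that, for small $|a|$ and $r$, the volume of $A\cap B(a,r)$ is at most $\beta$ times that of a ball of radius $r$ in $\C^d$. By Bishop's theorem, the $A_\nu$ subconverge, in the local Hausdorff sense, to a set $A_\infty$ which is empty or analytic of pure dimension $d$. It obeys the same volume bound, so by Stoll's theorem it is algebraic of degree at most $\beta$. For these facts see \cite{chirka}.

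By the Arzel\`a--Ascoli theorem, the maps $h_\nu:X_\nu\to X'_\nu$ induced by $h$ subconverge to a bi-Lipschitz homeomorphism $h_\infty:X_\infty\to X'_\infty$ fixing $0$. If $h(A)=A'$, then $h_\infty(A_\infty)=A'_\infty$.

Fix $M\ge m_0(X),m_0(X')$ and put
\[
\|g\|(a,r)=\max_{j\le M}|D^jg(a)|\,r^j,\qquad g_\nu(z)=\frac{g(a_\nu+r_\nu z)}{\|g\|(a_\nu,r_\nu)}.
\]
Near the origin, $\|g\|(a,r)$ is at least a constant times $r^{m_0(X)}$. By Taylor's formula, the $g_\nu$ subconverge to a non-zero polynomial $g_\infty$ of degree at most $M$. By Hurwitz's theorem, $X_\infty=V(g_\infty)$. The polynomial $g'_\infty$ is defined in the same way.

By a \emph{limit} we mean the data $g_\infty,g'_\infty,h_\infty$, together with the limits of a fixed finite list of analytic subsets of $X$ and $X'$.

\begin{lemma}\label{tangent}
Consider a limit and a point $w\in X_\infty$.

\textup{(a)} There is another limit whose sets are the tangent cones of the given sets at $w$ and $h_\infty(w)$, and whose polynomials are, up to constant factors, the initial forms of $g_\infty$ at $w$ and of $g'_\infty$ at $h_\infty(w)$.

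\textup{(b)} Let $s\ge1$. For $w$ outside a set of Hausdorff dimension at most $2s-2$, the tangent cones at $w$ are all invariant under translation by some $s$-dimensional linear subspace, and so are the tangent cones at $h_\infty(w)$.
\end{lemma}

\begin{proof}
(a) Let $\lambda_i\to0$. Choose $\nu_i$ large and $w_i\in X_{\nu_i}$ so that $|w_i-w|$ and $|h_{\nu_i}(w_i)-h_\infty(w)|$ are $o(\lambda_i^M)$. We require the same of the errors in the convergence of the sets and functions near $w$ and $h_\infty(w)$. The rescaling with centres $a_{\nu_i}+r_{\nu_i}w_i$ and radii $\lambda_ir_{\nu_i}$ has the stated limit.

(b) Stratify $X_\infty$ algebraically so that each of the given sets is a union of strata and is normally flat along them. Its tangent cone at a point is then invariant under the tangent space of the stratum (\cite{hironaka}, Chapter II). Do the same for $X'_\infty$. It suffices to exclude those $w$ for which $w$ or $h_\infty(w)$ lies in a stratum of dimension less than $s$.
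\end{proof}

We next describe the convergence at general points. Let $S\subset X$ be an analytic germ of pure dimension $d\ge1$, with volume bound $\beta$. Choose a finite set $\Pi$ of orthogonal projections onto $d$-dimensional subspaces, each finite on $(S,0)$, such that every algebraic set of pure dimension $d$ and degree at most $\beta$ is mapped properly by one of them. This is possible because the parts at infinity of these sets vary in a compact Chow variety. Let $T\subset S$ be a nowhere dense analytic subset containing $0$, $\Sing S$ and the critical points of $\pi|_S$ for all $\pi\in\Pi$.

\begin{lemma}\label{sheets}
\textup{(a)} Let $z\in S_\infty\setminus T_\infty$. For some $\pi\in\Pi$, the point $z$ has arbitrarily small neighbourhoods $U=\Delta\times\Delta'$, with balls $\Delta\subset\operatorname{im}\pi$ and $\Delta'\subset\ker\pi$, such that for large $\nu$ the set $S_\nu\cap U$ is a disjoint union of boundedly many holomorphic graphs over $\Delta$. We call them the \emph{sheets} at $z$. Every limit of sheets is a graph through $z$ contained in $S_\infty$.

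\textup{(b)} Suppose that $S'=h(S)$ is analytic, that $T'\subset S'$ is chosen in the same way, and that $h_\infty(z)\notin T'_\infty$. Then, for large $\nu$, the map $h_\nu$ induces a bijection between the sheets at $z$ and the sheets at $h_\infty(z)$.

\textup{(c)} Let $\phi$ be a holomorphic function without zeros on a union of components of $S\setminus T$, whose graph is subanalytic in $\C^N\times\mathbb{P}^1$. Then $|d\phi/\phi|\le K/\dist(\cdot,T)$ near $0$, for some constant $K$.
\end{lemma}

\begin{proof}
(a) Take $\pi$ proper on $S_\infty$. Choose $U$ so that $\overline U$ misses $T_\infty$, while $S_\infty$ misses $\overline\Delta\times\partial\Delta'$ and meets $\{\pi(z)\}\times\overline{\Delta'}$ only at $z$. For large $\nu$ the map $\pi:S_\nu\cap U\to\Delta$ is a proper local isomorphism, hence a trivial covering. Its degree is controlled by the volume bound. The graphs form a normal family, and their points over $\pi(z)$ tend to $z$.

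(b) If $U_2\subset U_1$ are two such neighbourhoods, then for large $\nu$ each sheet in $U_1$ contains exactly one sheet in $U_2$. Choose them, and a neighbourhood $U'$ of $h_\infty(z)$ of the same kind, so that
\[
S_\nu\cap U_2\subset h_\nu^{-1}(S'_\nu\cap U')\subset S_\nu\cap U_1 .
\]
Passing to connected components, we see that $h_\nu$ is injective on sheets. The same holds for its inverse.

(c) Otherwise there are $a_\nu\to0$ such that $r_\nu|d\phi/\phi|(a_\nu)\to\infty$, where $r_\nu=\dist(a_\nu,T)$. For this rescaling $0\notin T_\infty$, so we may consider the sheet through $0$.

As $\sigma$ runs over the real segments near $0$ in $\operatorname{im}\pi$, the sets $\{x:\pi(x)\in\sigma,\ \phi(x)\in\mathbb{R}\}$, taken in a fixed ball, form a relatively compact subanalytic family. So they have a bounded number of connected components (\cite{BM}, Theorem 3.14). Hence a branch of $\arg\phi$ on the sheet has bounded oscillation over every segment of $\Delta$. Being pluriharmonic, it has bounded gradient at the centre. This is a contradiction.
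\end{proof}

This lemma does not use that $X$ and $X'$ are hypersurfaces. It applies to any outer bi-Lipschitz homeomorphism between germs of pure dimension.

When $S=S_k$, with $1\le k\le N-2$, we enlarge $T$ in two ways. We add the points which are not $k$-crossings. On each irreducible component of $S$, we also add the zeros of those derivatives $\partial^\alpha g$, $|\alpha|\le M$, which do not vanish identically on it. From now on, our fixed list consists of the sets $S_k$ and $S_k'$ with their subsets $T$ and $T'$.

\begin{lemma}\label{gradient}
Let $S=S_k$. On a sheet, $u=\log|\psi|+\log J$, where $\psi$ is holomorphic without zeros and $J=|\partial_1\Phi\wedge\dots\wedge\partial_d\Phi|$ for the parametrization $\Phi$ of the sheet as a graph. Moreover, $|\nabla u|\le K/\dist(\cdot,T)$ on $S\setminus T$ near $0$.
\end{lemma}

\begin{proof}
The formula is linear algebra, with $\psi=\det(dy_i|_{\ker\pi})$ computed in an orthonormal basis of $\ker \pi$. The function $\psi^2$ is well defined and has no zeros on $S\setminus T$. It is a semialgebraic function of $D^kg$, so Lemma \ref{sheets}(c) applies to it. If the bound for $\nabla u$ failed, we could rescale as in the proof of that lemma. On the sheets through $0$, the function $\log J$ has bounded gradient at $0$ by Cauchy's estimates, and so does $\log|\psi|$. This is a contradiction.
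\end{proof}

\section{A Pl\"ucker formula}

In this section $Z=C\times\C^s\subset\C^{N-s}\times\C^s$, where $C$ is an irreducible cone of dimension $2$. We call $0\times\C^s$ the \emph{axis}. Let $E$ be a non-empty finite union of subspaces $\ell\times\C^s$, with $\ell$ a line through $0$, and suppose that $\Sing Z\subset E$.

\begin{definition}\label{admissible}
A function $v:Z\setminus E\to\mathbb{R}$ is \emph{admissible} if:

(i) $v\circ\Phi-\log|\partial_1\Phi\wedge\dots\wedge\partial_{s+2}\Phi|$ is pluriharmonic for every local holomorphic parametrization $\Phi$ of $Z\setminus E$;

(ii) $|\nabla v|\le K/\dist(\cdot,E)$ for some constant $K$.
\end{definition}

Let $\delta$ be the degree of the curve $\mathbb{P}C$, and let $\Gamma$ be its normalization, of genus $\gamma$. For $p\in\Gamma$, let $e_p$ be the multiplicity of the corresponding branch. We parametrize this branch by $c(t)=c_0+c_1t^{e_p}+\cdots\in C$, with $c_0$ and $c_1$ independent.

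\begin{proposition}\label{plucker}
Let $v$ be admissible. There are real numbers $\theta$ and $o_p$, $p\in\Gamma$, with $o_p=0$ whenever $(c_0,0)\notin E$, such that
\[
v(\lambda c,a)=v(c,0)+\theta\log|\lambda|,\qquad v(c(t),0)=e_po_p\log|t|+O(1)\quad(t\to0).
\]
They satisfy
\begin{equation}\label{eqpl}
\theta\,\delta=2\delta+2\gamma-2+\sum_{p\in\Gamma}(e_po_p-e_p+1).
\end{equation}
\end{proposition}

\begin{proof}
By (i), the function
\[
q(\lambda,t,a)=v(\lambda c(t),a)-\log|c(t)\wedge\dot c(t)|
\]
is pluriharmonic for $\lambda\in\C^*$, $a\in\C^s$ and small $t\ne0$. The distance from $(\lambda c,a)$ to $E$ is $|\lambda|$ times the distance from $(c,0)$ to $E$. So, by (ii), the holomorphic functions $\lambda\,\partial q/\partial\lambda$ and $\lambda\,\partial q/\partial a_i$ are bounded for fixed $t$. Hence they depend only on $t$.

The equality of mixed derivatives now gives $\partial q/\partial a_i=0$. The function $\theta=2\lambda\,\partial q/\partial\lambda$ is holomorphic in $t$, and it is real because $q$ is single-valued in $\lambda$. Therefore it is constant, and $q=\theta\log|\lambda|+q_0(t)$ with $q_0$ harmonic. Since $\Gamma$ is connected, $\theta$ does not depend on $p$.

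The distance from $(c(t),0)$ to $E$ is at least a constant times $|t|^{e_p}$, and $|\dot c|=O(|t|^{e_p-1})$. By (ii), $|\nabla q_0|=O(1/|t|)$. Thus $q_0$ is a multiple of $\log|t|$ plus a function which is harmonic at $0$. This defines $o_p$ and gives
\[
v(c(t),0)-\theta\log|c(t)|=e_po_p\log|t|+\log|t^{1-e_p}c\wedge\dot c|-\theta\log|c|+\text{harmonic}.
\]
The left side is a globally defined function on $\Gamma$, so its $dd^c$ has total mass zero. We normalize $dd^c\log|t|$ to be the unit mass at $0$. Then the terms on the right contribute $\sum e_po_p$, the degree $\delta^*$ of the curve of tangent lines, and $-\theta\delta$. By Pl\"ucker's formula (\cite{GH}, Section 2.4), $\delta^*=2\delta+2\gamma-2-\sum(e_p-1)$. This proves (\ref{eqpl}).
\end{proof}

\begin{example}
Let $C=V(g)\subset\C^3$ be the cone over an irreducible nodal curve, and let $v=\log|dg|$. Then $\theta=\delta-1$, and $(e_p,o_p)=(1,1)$ at both branches of each node. In this case (\ref{eqpl}) is the genus formula.
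\end{example}

The normalization of $Z$ is $\widetilde Z=\widetilde C\times\C^s$. Here $\widetilde C$ is obtained from a line bundle of degree $-\delta$ over $\Gamma$ by contracting the zero section. Consequently
\begin{equation}\label{eqhom}
H_{2s+2}(\widetilde Z,\widetilde Z\setminus0;\Z)\cong H_1(\widetilde C\setminus0;\Z)\cong\Z^{2\gamma}\oplus\Z/\delta .
\end{equation}
Let $D_p\cong\C^{s+1}$ be the product of $\C^s$ with the fibre over $p$. The sets $D_p$ cover $\widetilde Z$, and any two of them meet along the axis.

A point $\tilde w\in\widetilde Z$ is a local branch of $Z$ at a point $w$. We put $o(\tilde w)=\theta$ on the axis, and $o(\tilde w)=o_p$ on the rest of $D_p$. Fix $\varepsilon>0$. By Proposition \ref{plucker}, as $R\to0$,
\begin{equation}\label{eqorder}
v(z)=o(\tilde w)\log R+O(1)
\end{equation}
for the points $z$ of the branch $\tilde w$ with $|z-w|\le R/\varepsilon$ and $\dist(z,E)\ge\varepsilon R$. Indeed, if $w$ is on the axis and $z=(c,a)$, then $(c/R,0)$ stays in a compact subset of $Z\setminus E$. If $w\in E$ is off the axis, then $z=(\lambda c(t),a)$ with $|\lambda|$ comparable to $1$ and $|t|^{e_p}$ comparable to $R$. If $w\notin E$, both sides are bounded.

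\section{Invariance of the multiplicity}

We prove Theorem \ref{main} in a stronger form, which allows an induction.

\begin{theorem}\label{induction}
Let $-1\le k\le N-2$ and $s=N-k-2$. For every limit, the equality
\[
\ord_wg_\infty=\ord_{h_\infty(w)}g'_\infty
\]
holds for all $w\in(S_k)_\infty$ outside a set of Hausdorff dimension at most $2s-2$. If $s=0$, it holds without exception.
\end{theorem}

\begin{proof}
Let $k=-1$, and apply Lemma \ref{sheets} to $S=X$. At a smooth point $w$ of $X_\infty$ outside $T_\infty$, all sheets converge to $X_\infty$, which is therefore a graph near $w$. Since $g$ is reduced, $g_\nu$ has one simple zero for each sheet on the disc $\{\pi(w)\}\times\Delta'$. By Rouch\'e's theorem, $\ord_wg_\infty$ is the number of sheets. The assertion follows from Lemma \ref{sheets}(b).

Let $k=0$. By Lemma \ref{tangent}, it suffices to show that $\deg g_\infty=\deg g'_\infty$ when $X_\infty$ and $X'_\infty$ are cones, each invariant under a subspace of dimension $N-2$. These cones are unions of hyperplanes. The map $h_\infty$ matches the hyperplanes, and their exponents in $g_\infty$ and $g'_\infty$ agree by the case $k=-1$.

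Now let $k\ge1$, and assume the theorem for $k-1$ and $k-2$. Write $S=S_k$ and $S'=S'_k=h(S)$. We may assume that $0\in S$.

\medskip
\noindent\emph{Step 1. Comparison of $u$ and $u'$ at all scales.} Put $\rho(x)=\min\{\dist(x,T),\dist(h(x),T')\}$. We claim that, uniformly for $x\in S$ near $0$ and $0<r\le\rho(x)$,
\begin{equation}\label{eqscale}
u(x)-u'(h(x))=\log\|g\|(x,r)-\log\|g'\|(h(x),r)+O(1).
\end{equation}
For fixed $x$ and small enough $r$, this is Lemma \ref{angles}. Each logarithm on the right is a piecewise linear function of $\log r$, with at most $M$ corners and with slopes in $\{0,\dots,M\}$.

Suppose that the claim fails. Then there are points $a_\nu\to0$ of $S$ and intervals $[b_\nu,c_\nu]\subset(0,\rho(a_\nu)]$, with $c_\nu/b_\nu\to\infty$, on which the two functions have constant slopes $j\ne j'$. By symmetry we may take $j>j'$. Rescale with $r_\nu=\sqrt{b_\nu c_\nu}$. Then $T_\infty$ is empty, and $g_\infty$ and $g'_\infty$ are homogeneous of degrees $j$ and $j'$.

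The sheets through $0$ converge to a graph $W\subset S_\infty$ of dimension $N-k$. For $|\alpha|<j$ we have $\partial^\alpha g_\nu(0)\to0$. By the choice of $T$ and Lemma \ref{sheets}(c), $\partial^\alpha g_\nu$ then tends to $0$ on these sheets. So $g_\infty$ has order at least $j$ along $W$, whereas $g'_\infty$ has order at most $j'$ everywhere. Now $W\subset(S_{k-2})_\infty$ has real dimension $2(N-k)$, and the case $k-2$ allows exceptions only in dimension $2(N-k)-2$. This contradiction proves the claim.

\medskip
\noindent\emph{Step 2. Passage to cones.} By Lemma \ref{tangent}, it suffices to prove that $\ord_0g_\infty=\ord_0g'_\infty$ in the following situation: $S_\infty\ne\emptyset$ and $T_\infty$ are cones invariant under an $s$-dimensional subspace, and the same is true of $S'_\infty$ and $T'_\infty$. We do not assume that $h_\infty$ maps one subspace to the other.

Let $Z$ be an irreducible component of $S_\infty$, and let $Z'=h_\infty(Z)$ be the corresponding component of $S'_\infty$. Both have dimension $s+2$, so in suitable unitary coordinates they have the form considered in Section 4. The cone $T_\infty\cup\Sing S_\infty$ has dimension at most $s+1$ and is invariant under the axis. Hence it is contained in a set $E$ as in Section 4. Choose $E'$ in the same way.

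Along the connected manifold $Z\setminus E$, the sheets converge smoothly to $Z$. After passing to a subsequence, their number is a constant. Let $v_\nu(z)$ be the mean of $u(a_\nu+r_\nu y)$ over the points $y$ where the sheets at $z$ meet the normal space of $Z$ at $z$. By Lemma \ref{gradient}, after subtracting constants, the $v_\nu$ subconverge locally uniformly to a function $v$ satisfying Definition \ref{admissible}(ii). By the same lemma, replacing the points $y$ by other points of the same sheets tending to $z$ changes $v_\nu(z)$ by $o(1)$. The formula $u=\log|\psi|+\log J$ then shows that $v$ satisfies (i). So $v$ is admissible. In the same way we obtain an admissible function $v'$ on $Z'\setminus E'$.

Let $z\in Z$ and $0<r<\min\{\dist(z,E),\dist(h_\infty(z),E')\}$. We average (\ref{eqscale}), with radius $rr_\nu$, over the sheets at $z$. By Lemma \ref{sheets}(b), this is also an average over the sheets at $h_\infty(z)$. The normalizing constants do not depend on $(z,r)$, so they disappear when we subtract the same relation for one fixed pair. In the limit we get, uniformly in $z$ and $r$,
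\begin{equation}\label{eqlimit}
v(z)-v'(h_\infty(z))=\log\|g_\infty\|(z,r)-\log\|g'_\infty\|(h_\infty(z),r)+O(1).
\end{equation}

\medskip
\noindent\emph{Step 3. Comparison of orders.} Let $\tilde h:\widetilde Z\to\widetilde Z'$ be the lift of $h_\infty$. We claim that, for every $\tilde w\in\widetilde Z$,
\begin{equation}\label{eqcompare}
o(\tilde w)-o'(\tilde h(\tilde w))=\ord_wg_\infty-\ord_{h_\infty(w)}g'_\infty .
\end{equation}
Put $d=s+2$. In the ball $B(w,R)$, the branch $\tilde w$ has volume at least a constant times $R^{2d}$. Consider its points which lie within $\varepsilon R$ of $E$, or whose images lie within $\varepsilon R$ of $E'$. They are covered by $O(\varepsilon^{2-2d})$ balls of radius $\varepsilon R$, so they have volume $O(\varepsilon^2R^{2d})$. For a fixed small $\varepsilon$ and every small $R$, we can therefore choose a point $z$ of the branch in $B(w,R)$ which is not among them.

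Take $r=\varepsilon R/2$. As $R\to0$, Taylor's formula gives
\[
\log\|g_\infty\|(z,r)=(\ord_wg_\infty)\log R+O(1),
\]
and similarly for $g'_\infty$. Now (\ref{eqcompare}) follows from (\ref{eqorder}) and (\ref{eqlimit}).

\medskip
\noindent\emph{Step 4. The equality $\theta=\theta'$.} Since $\tilde h(0)=0$, formula (\ref{eqhom}) gives $\gamma=\gamma'$ and $\delta=\delta'$. It remains to compare the sums in (\ref{eqpl}).

We have $Z\subset(S_{k-1})_\infty$. By the case $k-1$, the right side of (\ref{eqcompare}) vanishes outside a set of Hausdorff dimension at most $2s$. Each $D_p$ has real dimension $2s+2$. So for a dense set of points $\tilde w\in D_p$, that right side vanishes and neither $\tilde w$ nor $\tilde h(\tilde w)$ lies on an axis.

Take such a point, and let $\tilde h(\tilde w)\in D'_{p'}$. Then $o_p=o'_{p'}$. Moreover, the tangent cone of the branch $\tilde w$ is a linear space, onto which the branch projects with degree $e_p$. So $e_p$ is the number of sheets at a general point when this branch is rescaled with fixed centre $w$. Lemma \ref{sheets}(b), applied to the two branches, gives $e_p=e'_{p'}$.

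Fix a pair $(e,o)\ne(1,0)$. Only finitely many $p$ have $(e_p,o_p)=(e,o)$. By density and symmetry, $\tilde h$ maps the union of the corresponding sets $D_p$ onto the analogous union in $\widetilde Z'$. The number of sets in such a union is the rank of its compactly supported cohomology in degree $2s+2$. So this number is the same on both sides, and the sums in (\ref{eqpl}) agree.

Hence $\theta=\theta'$. Formula (\ref{eqcompare}) at $\tilde w=0$ now gives $\ord_0g_\infty=\ord_0g'_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Rescale with $a_\nu=0$. Then $g_\infty$ and $g'_\infty$ are multiples of the initial forms of $g$ and $g'$, and $0\in(S_{N-2})_\infty$. Apply Theorem \ref{induction} with $k=N-2$ and $w=0$.
\end{proof}

\section{Images of map germs}

Let $f:(\C^n,0)\to(\C^{n+1},0)$ be a finite germ with image $X$. We use three standard facts, for which we refer to \cite{MN}. The germ $f$ has a stable unfolding $F(\xi,b)=(f_b(\xi),b)$. Every unfolding of a stable multi-germ is trivial. Finally, $f$ is finitely determined if and only if it is stable outside the origin (the Mather--Gaffney criterion).

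\begin{definition}\label{ordinary}
Let $\mathcal X$ be the image of a stable unfolding of $f$. An analytic stratification of $\mathcal X$ is \emph{adapted} if, for each $k$, both $S_k(\mathcal X)$ and the set of $k$-crossings are unions of strata. We call $f$ \emph{ordinary} if, for some stable unfolding and some adapted stratification, the subspace $\{b=0\}$ is transverse to all strata outside the origin.
\end{definition}

Finitely determined germs are not dense in high dimensions, which is why we use this larger class.

\begin{lemma}\label{dense}
\textup{(a)} Every finitely determined germ is ordinary.

\textup{(b)} For every $l\ge1$, every finite germ has the same $l$-jet as some ordinary germ.
\end{lemma}

\begin{proof}
(a) Partition $\mathcal X$ by the sets named in the definition, and refine the partition by taking singular loci repeatedly. Near a point of $X\setminus0$ the unfolding is trivial. These strata are then products with the parameter space, so they are transverse to $\{b=0\}$.

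(b) Fix a stable unfolding $F$ and an adapted stratification. Let $\sigma$ be a general homogeneous polynomial map of degree $l+1$ from $\C^{n+1}$ to the parameter space. By Sard's theorem, its graph $\{b=\sigma(y)\}$ is transverse to the strata outside the origin. If we take $b-\sigma(y)$ as the new parameter, then $F$ becomes a stable unfolding of an ordinary germ with the same $l$-jet as $f$.
\end{proof}

If $f$ has corank $\kappa$, we choose coordinates in which
\[
f(t,x)=(t,\varphi(t,x)),\qquad t\in\C^{n-\kappa},\quad x\in\C^\kappa,\quad d\varphi(0)=0,
\]
and we put $\varphi_0(x)=\varphi(0,x)\in\C^{\kappa+1}$.

\begin{lemma}\label{points}
Suppose that $\kappa(\kappa+1)\ge2n-2$, or that $m_0(X)>(n-2)^\kappa$. Then there are arbitrarily small polynomial maps $P$ of degree at most $n$ such that $f+P$ vanishes at $n-1$ distinct points arbitrarily close to $0$.
\end{lemma}

\begin{proof}
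We may assume that $n\ge3$, and we look for the points in $\{t=0\}$.

Suppose first that $k=\kappa(\kappa+1)/2\ge n-1$. For a homogeneous quadratic map $q:\C^\kappa\to\C^{\kappa+1}$, consider
\[
\Phi_q(p_1,\dots,p_k,\ell)=\bigl((q+\ell)(p_1),\dots,(q+\ell)(p_k)\bigr),
\]
where the $p_i$ are distinct points and $\ell$ is an affine map. Call $q$ good if $\Phi_q$ is a submersion at one of its zeros. The good maps form an open constructible set, which is therefore dense if it is not empty.

To find one, identify $\C^\kappa$ with the hyperplane $x_0+\dots+x_\kappa=2$ in $\C^{\kappa+1}$, and let $q+\ell=(x_a^2-x_a)_{0\le a\le\kappa}$. This map vanishes at the $k$ points $p$ having two coordinates equal to $1$ and the others equal to $0$. The image of its differential at $p$ is the kernel of the covector $(2p_a-1)_a$. So a covector which annihilates the image of $d\Phi_q$ is given by numbers $c_p$ with
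\[
\sum_pc_p(2p_a-1)p_b=0\qquad\text{for all }a,b.
\]
The equations with $a=b$ give $\sum_p c_pp_b=0$. Those with $a\ne b$ then give $\sum_p c_pp_ap_b=0$, that is, $c_p=0$ for every $p$. Thus $q$ is good.

After adding a small quadratic map to $\varphi$, we may therefore assume that the quadratic part $q$ of $\varphi_0$ is good. As $\varepsilon\to0$, the map $\varepsilon^{-2}\varphi_0(\varepsilon x)$ tends to $q$. By the implicit function theorem, there are bounded affine maps $\ell_\varepsilon$ and bounded distinct points $p_i(\varepsilon)$ such that $\varphi_0(x)+\varepsilon^2\ell_\varepsilon(x/\varepsilon)$ vanishes at the $k$ points $\varepsilon p_i(\varepsilon)$. The added affine map tends to $0$.

Suppose now that $m_0(X)>(n-2)^\kappa$. If $|x|^{n-2}=O(|\varphi_0(x)|)$, then the ideal $(t,x_1^{n-2},\dots,x_\kappa^{n-2})$ is integral over the ideal $I$ generated by the components of $f$. This would give $m_0(X)\le e(I)\le(n-2)^\kappa$. So, by the curve criterion for integral dependence, there is an arc $c(\tau)$ in $\C^\kappa$, of some order $\mu\ge1$, with $\ord(\varphi_0\circ c)>(n-2)\mu$.

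We may assume that $x_1\circ c$ has order $\mu$. The first coordinates of the points $c(j\tau)$, $1\le j\le n-1$, have mutual distances comparable to $|\tau|^\mu$. Lagrange interpolation gives a polynomial map in $x_1$, of degree at most $n-2$, which agrees with $-\varphi_0$ at these points. Its coefficients are $O(|\tau|)$.
\end{proof}

\begin{proposition}\label{crossings}
If $f$ is ordinary and satisfies one of the hypotheses of Lemma \ref{points}, then $0\in S_{n-1}(X)$.
\end{proposition}

\begin{proof}
Take $P$ and points $\xi_1,\dots,\xi_{n-1}$ as in Lemma \ref{points}. Add to $P$ a small polynomial map of degree at most $2n$, vanishing at the $\xi_i$, so that the differentials of $f+P$ at these points are injective and have independent hyperplanes as images.

Next let $\chi$ be a product of squares of $n-1$ affine functions which vanishes at the $\xi_i$ and at no other zero of $f+P$. Add $c\chi$ to $P$, where $c\in\C^{n+1}$ is small and is not a value of $-(f+P)/\chi$. Now the zeros of $f+P$ are exactly the $\xi_i$, and the differentials there are unchanged.

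Let $F$ and $\mathcal X$ be as in Definition \ref{ordinary}, and unfold $F$ by all polynomial maps $P$ of degree at most $2n$. We have shown that the image of this unfolding has $(n-1)$-crossings arbitrarily near $0$. The unfolding is trivial because $F$ is stable. Hence $0\in S_{n-1}(\mathcal X)$.

The set $S_{n-1}(\mathcal X)$ has codimension $n-1$, so it meets $\{b=0\}=\C^{n+1}$ in dimension at least $2$ at the origin. Its strata which do not consist of $(n-1)$-crossings have codimension at least $n$. By transversality, they meet $\{b=0\}$ in dimension at most $1$. So $\{b=0\}$ contains $(n-1)$-crossings of $\mathcal X$ arbitrarily near $0$ and different from $0$. By transversality again, these are $(n-1)$-crossings of $X$.
\end{proof}

\begin{lemma}\label{corank2}
Let $f$ be a finite germ of corank $\kappa\le2$, and let $X'\subset(\C^{n+1},0)$ be a reduced hypersurface germ which is outer bi-Lipschitz homeomorphic to $X$. Then $m_0(X)\le m_0(X')$.
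\end{lemma}

\begin{proof}
Since $d\varphi(0)=0$, we have $f(t+t',x)-f(t,x)=(t',0)+o(|t'|)$ as $(t,t',x)\to0$. So the tangent cone of $X$ is invariant under $L=\C^{n-\kappa}\times0$. The same is then true of each irreducible factor of the initial form $g_\infty$ of an equation of $X$. Hence $\ord_wg_\infty=m_0(X)$ for all $w\in L$.

We have $\dim L\ge n-2$. Theorem \ref{induction}, with $k=1$ and $s=n-2$, gives a point $w\in L$ where $\ord_wg_\infty=\ord_{h_\infty(w)}g'_\infty\le m_0(X')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maps}]
Cases (a) and (b) follow from Proposition \ref{crossings} and Theorem \ref{main}. In case (c), if one of the two germs has corank at least $3$, then (a) applies to it. Otherwise we apply Lemma \ref{corank2} in both directions.
\end{proof}

The next example shows that Theorem \ref{maps} reaches tangent cones which Theorem \ref{known} does not.

\begin{example}
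Let $n=8$, with coordinates $a,b\in\C^3$ and $\lambda,\mu\in\C$, and identify $\C^9$ with the $3\times3$ matrices. The quadratic map $q$ with columns $a_1a$, $a_1b$ and $\lambda a+\mu b$ has dense image in $V(\det)$. Adding general terms of higher order makes it finite. By Lemma \ref{dense}, there are ordinary germs $f$ with $2$-jet $q$.

The tangent cone of the image of any such germ has $V(\det)$ as a component. This component has a singular set of dimension $5$, and its Milnor fibre $SL_3(\C)$ has Euler characteristic $0$. Since $df_0=0$, Theorem \ref{maps}(a) applies.
\end{example}

\begin{remark}\label{left}
Suppose that two ordinary germs have outer bi-Lipschitz homeomorphic images of different multiplicities. By Theorem \ref{maps} and Lemma \ref{corank2}, the one with the larger multiplicity must satisfy
\[
\kappa\ge3,\qquad \kappa(\kappa+1)<2n-2,\qquad m_0(X)\le(n-2)^\kappa .
\]
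This forces $n\ge8$, and it leaves finitely many multiplicities in each dimension. We do not know whether such a pair exists.
\end{remark}

\end{document}
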